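\documentclass[twoside]{report}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{pr}{Proposition}[chapter]
\newtheorem{lm}{Lemma}[chapter]
\newtheorem{definition}{Definition}[chapter]
\renewcommand{\qedsymbol}{$\blacktriangleleft$}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OBS}{\mathcal{O}}
\newcommand{\dW}{\mathrm{d}_W}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Nonlinear Unknown Input Observability:\\ The Order of the Rank Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
The observability of a nonlinear system with unknown inputs can be tested by differentiating its outputs and eliminating the derivatives of those inputs. A negative answer is conclusive only if one knows at which order to stop. Martinelli gave a terminating algorithm for the general problem, and a bound of about $3n$ steps for systems in canonical form. Here we determine the order needed for arbitrary analytic input-affine systems with $n$ states and $m$ unknown inputs. In the worst case it is $\frac32(m+1)n+O(m)$. Our explicit upper and lower bounds differ by at most $4(m-1)$, whatever the value of $n$. For one unknown input they coincide and equal $3n-2$. One further differentiation decides which unknown inputs can be reconstructed. No canonicity or invertibility is assumed. The lower bound comes from a family of polynomial systems with one known input and one output.
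\end{abstract}

\chapter{Introduction}

A state is observable when the inputs and outputs, recorded over a time interval, single it out among its neighbours. If every input is known, the rank condition of Hermann and Krener settles the question at generic points, and Lie derivatives of order $n-1$ are enough for a state of dimension $n$ \cite{HK,Isi}.

If $m$ inputs are unknown, the same condition can be applied to a state extended with these inputs and their time derivatives \cite{MED15,TAC19,Maes,Villa}. Every differentiation now brings in new variables, so the dimension count that gives $n-1$ is lost. The following is known about when to stop.

\begin{itemize}
\item Without known inputs, the problem belongs to the theory of system inversion \cite{Sil,DGM}. A known input that is fixed in advance can be absorbed in the time dependence; see \cite{Mar26} for a recent algorithm in this passive setting. Our subject is the active setting, where the known inputs can be chosen.

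\item A system is in canonical form if the matrix through which the unknown inputs enter $\dot y$ has rank $m$. For these systems Martinelli reduced the test to a recursion on the original state \cite{TAC19,Book}. Sarafrazi, Kotta and Bartosiewicz proved that it converges within $3n-1$ steps in the driftless case with $m=1$ \cite{SKB}. Martinelli extended this to all systems in canonical form, with the bound $3n-2m+1$ \cite[proof of Theorem 4.1]{Mar22}.

\item For the remaining systems, the general algorithm of \cite{Mar22} runs recursions of this kind repeatedly, on enlarged states. It terminates, but no bound on the total order of differentiation is stated there.

\item Implementations of the extended rank condition are available \cite{MV,SC}. As noted in \cite{MV,Mar22}, the iteration can remain inconclusive on unobservable systems.
\end{itemize}

Let $N(n,m)$ be the smallest order of Lie derivatives that reveals all the observable functions of every system with $n\ge2$ states and $m\ge1$ unknown inputs. The contributions of this paper are the following.

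\begin{enumerate}
\item An upper bound with no structural assumption:
\[
N(n,m)\le 3n-2+(m-1)\left(n+\left\lfloor \tfrac n2\right\rfloor+3\right).
\]
\item A lower bound that matches it up to $4(m-1)$:
\[
N(n,m)\ge 3n-2+(m-1)\left(n+\left\lfloor \tfrac{n-1}2\right\rfloor\right).
\]
In particular, $N(n,1)=3n-2$, and no bound that is linear in $n+m$ can hold for all systems.
\item The upper bound, increased by one, for the reconstruction of the unknown inputs.
\end{enumerate}

The factor $\frac32$ has two sources. First, a known input may need $n$ differentiations to expose each new equation on the unknown inputs, and this can happen $m$ times. Second, these equations contain derivatives of the unknown inputs, and eliminating them costs the sum of their orders. A priori each order could be close to $n$. We show that, when the first cost is high, an order much above $n/2$ forces certain Lie brackets to be nonzero, and that these brackets yield additional equations. The link between derivatives of inputs and commuting vector fields goes back to realization theory, in particular to Delaleau and Respondek \cite{DR}. We use the linear algebraic and module theoretic language of \cite{DGM,Fli}.

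Chapter \ref{ChSystem} sets up the problem. Chapter \ref{ChSolution} states the main theorem and proves the upper bound. Chapter \ref{ChApplication} analyzes the systems that give the lower bound, and Chapter \ref{ChConclusion} concludes.

\chapter{The System and its Observability Order}\label{ChSystem}

\section{Basic equations}

We consider the system
\begin{equation}\label{EqSystem}
\Sigma:\quad\left\{\begin{aligned}
\dot x&=g^0(x,t)+\sum_{i=1}^{m_u}f^i(x,t)u_i+\sum_{j=1}^{m}g^j(x,t)w_j,\\
y&=[h_1(x,t),\ldots,h_p(x,t)],
\end{aligned}\right.
\end{equation}
whose data are analytic on a connected open subset of $\mathbb R^n\times\mathbb R$. The inputs $u_i$ are known and can be chosen. The inputs $w_j$ are unknown analytic functions of time. The numbers $m_u$ and $p$ are arbitrary.

We write vector fields as derivations. The drift of the extended state is
\[
G=\frac{\partial}{\partial t}+g^0+\sum_jw_jg^j+\sum_{j,k}w_j^{(k+1)}\frac{\partial}{\partial w_j^{(k)}}.
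\]
A \emph{Lie derivative of order $k$} is a function $V_1\cdots V_kh_i$ with $V_1,\ldots,V_k\in\{G,f^1,\ldots,f^{m_u}\}$.

Let $K$ be the quotient field of the ring of polynomials in the $w_j^{(k)}$ and $u_i^{(k)}$ whose coefficients are analytic in $(x,t)$. Spans, dimensions and tensor products are taken over $K$. Thus ranks of matrices are generic ranks, and shrinking the domain does not change them. The symbol $\nabla$ denotes the differential with respect to $x$ and all the $w_j^{(k)}$. We set
\[
\Omega_k=\spn\{\nabla\phi:\ \phi\text{ is a Lie derivative of order}\le k\},\qquad \Omega=\bigcup_k\Omega_k,
\]
\[
M_i=\spn\{\nabla x,\nabla w,\ldots,\nabla w^{(i-1)}\},\qquad M=\bigcup_iM_i.
\]

\begin{definition}[Observability order]
The observability codistribution is $\OBS=\Omega\cap M_0$. The observability order $N(\Sigma)$ is the least $k\ge0$ with $\OBS\subseteq\Omega_k$. The supremum of $N(\Sigma)$ over the systems with given $n$ and $m$ is $N(n,m)$.
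\end{definition}

This is the extended rank condition of \cite{MED15,Maes}. The dimension of $\Omega_k\cap M_0$ is the rank of the Jacobian of the Lie derivatives of order at most $k$, minus the rank of its columns that refer to the unknown inputs.

\section{Algebraic tools}\label{SecTools}

The total time derivative is
\[
D=G+\sum_iu_if^i+\sum_{i,k}u_i^{(k+1)}\frac{\partial}{\partial u_i^{(k)}}.
\]
It satisfies
\begin{equation}\label{EqBracketsU}
\Big[\frac{\partial}{\partial u_i^{(k+1)}},D\Big]=\frac{\partial}{\partial u_i^{(k)}},\qquad
\Big[\frac{\partial}{\partial u_i},D\Big]=f^i.
\end{equation}
The fields $D$, $f^i$, $\partial/\partial u_i^{(k)}$ and their brackets act on $M$ by Lie derivative, and this action commutes with $\nabla$. Both $D$ and $f^i$ map $\Omega_k$ into $\Omega_{k+1}$. The fields $\partial/\partial u_i^{(e)}$ preserve $\Omega_k$.

Let $\DD=K[D]$ be the ring of linear differential operators, with product $\circ$. It is a left and right principal ideal domain. On tensor products, $D$ acts by the Leibniz rule. We use two standard facts.

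\begin{itemize}
\item[(F1)] A finitely generated $\DD$-module is the direct sum of a free module and of its torsion submodule, which has finite dimension over $K$. Its submodules are finitely generated, and the rank is additive in exact sequences.

\item[(F2)] Consider a submodule of rank $v$ of $M$, or of a free left or right module. The coefficient vectors of the highest derivative in its elements span a space of dimension $v$. In the free case it follows that its elements of order less than $k$ form a space of dimension at most $kv$.
\end{itemize}

\section{A first example}

Take $\dot x_1=x_2+w$, $\dot x_2=u+wx_1$ and $y=h=x_1$. Up to order three, the nonconstant Lie derivatives are
\[
x_1,\qquad x_2+w,\qquad wx_1+\dot w,\qquad \dot wx_1+w(x_2+w)+\ddot w.
\]
Each of the last three contains a new derivative of $w$, so only $x_1$ is determined. At order four we find $fG^3h=w$, and $x_2$ follows. Hence $N(\Sigma)=4=3n-2$.

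\section{Observable functions}

Call two pairs $(x_0,w)$ and $(x_0',w')$ \emph{indistinguishable} if they produce the same output near the initial time $t_0$ for every piecewise constant known input. Note that $w$ and $w'$ do not depend on the known input. By analyticity and the usual Taylor expansion in the switching times \cite{HK,Isi}, two pairs are indistinguishable exactly when all the Lie derivatives agree on them. The next statement records the meaning of $\OBS$. It is not used in the proofs that follow.

\begin{pr}\label{PropMeaning}
Let $\phi(x,t)$ be analytic. If $\nabla\phi\in\OBS$, then near a generic point $\phi$ is a function of $t$ and of the Lie derivatives of order at most $N(\Sigma)$. Otherwise, a generic pair lies on a curve of indistinguishable pairs along which $\phi$ is not constant.
\end{pr}

\begin{proof}
The first claim is the rank theorem. For the second, omit the $u^{(k)}$ from $K$ and regard $M$ as a module over $K[G]$. Choose a list $\psi$ of Lie derivatives whose gradients form a maximal $K[G]$-independent family in $\Omega$. Complete it to such a family in $M$ by a list $\tilde w$ of unknown inputs. By (F1), there are finite lists $\alpha$ of Lie derivatives and $\beta$ of coordinates such that the gradients of $\alpha$ and of the $G^k\psi$ form a basis of $\Omega$, while those of $\beta$ and of the $\tilde w^{(k)}$ complete it to a basis of $M$.

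Near a generic point, $x$, $w$, $G\alpha$ and $G\beta$ are analytic functions of $t$ and of finitely many of these functions. Applying $G$ gives such expressions for all the $w^{(k)}$, on the same neighbourhood. In the new coordinates, the system with $u=0$ is a differential equation for $(\alpha,\beta)$ driven by freely assignable functions $\psi(t)$ and $\tilde w(t)$. No Lie derivative depends on $\beta$ or on the $\tilde w^{(k)}$. If $\nabla\phi\notin\OBS$, then $\phi$ depends on one of them. Vary its initial value, adding a multiple of $(t-t_0)^k$ to $\tilde w$ if necessary, and solve the differential equation. This gives the curve.
\end{proof}

\chapter{The Order of the Rank Condition in the General Case}\label{ChSolution}

\section{The result}

For $n\ge2$ and $m\ge1$ put
\begin{align*}
U(n,m)&=3n-2+(m-1)\big(n+\min\{n-1,\lfloor n/2\rfloor+3\}\big),\\
L(n,m)&=3n-2+(m-1)\big(n+\lfloor (n-1)/2\rfloor\big).
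\end{align*}

\begin{theorem}\label{ThMain}
Let $n\ge2$ and $m\ge1$.
\begin{enumerate}
\item[(i)] Every system (\ref{EqSystem}) satisfies $\Omega\cap M_i\subseteq\Omega_{U(n,m)+i}$ for all $i\ge0$.
\item[(ii)] There is a time-invariant polynomial system with $m_u=p=1$ such that $\Omega=M$ and $N(\Sigma)\ge L(n,m)$.
\end{enumerate}
Consequently $L(n,m)\le N(n,m)\le U(n,m)\le L(n,m)+4(m-1)$.
\end{theorem}

The case $i=0$ of (i) concerns the state, and the case $i=1$ the reconstruction of the unknown inputs. This chapter proves (i), and Chapter \ref{ChApplication} proves (ii).

\section{Ingredients of the proof}

\subsection{The reduced system}

Let $\Delta$ be the smallest distribution that contains the $f^i$ and is invariant under $\partial/\partial t+g^0$, the $g^j$ and the $f^i$. Let $Y$ be the smallest codistribution with the same invariance that contains $\Delta^\perp$ and the $\nabla h_i$. Then $\Delta$ is involutive and $Y$ is integrable \cite{Isi}. On a smaller open set, choose state coordinates $(\pi,\chi,\chi')$, possibly depending on $t$, with $\Delta^\perp=\spn\{\nabla\pi\}$ and $Y=\spn\{\nabla\pi,\nabla\chi\}$. The derivative $\dot\pi$ depends only on $(t,\pi,w)$, and neither $\dot\chi$ nor $h$ depends on $\chi'$. We delete $\chi'$, which changes no $\Omega_k$. Let $l=\dim\chi$ and $n'=\dim\pi$. We claim that
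\begin{equation}\label{EqMinimal}
\spn\{\ad_D^kf^i\}_{i,k}=\spn\{\partial/\partial\chi\},\qquad
\spn\{\partial(D^kh_i)/\partial\chi\}_{i,k}=K^l.
\end{equation}

Indeed, consider the span of the $\ad_D^kf^i$, or the span of the state gradients of $\pi$ and of the $D^kh_i$. Each is invariant under a map $v\mapsto Dv+Av$, where the matrix $A$ is affine in $(u,w)$. Take its reduced echelon basis. Invariance expresses the derivatives of the entries of this basis as polynomials in these entries and those of $A$. Hence the entries involve no input and no derivative of an input, since $D$ would raise the highest one. Separating the coefficients of $u$ and $w$ shows that the span is invariant under each vector field of the system. The minimality of $\Delta$ and $Y$ gives (\ref{EqMinimal}).

If $l=0$, we append an independent state with $\dot\chi=u_0$ and the output $\chi$. This only adds $\nabla\chi$ to each $\Omega_k$. So we assume $l\ge1$, and we set
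\[
s=\min\{l-1,\lfloor l/2\rfloor+3\},\qquad r=l-1-s,\qquad U'=3l-2+n'+(m-1)(l+s).
\]
Then $0\le 2r\le l$ and $U'\ge(m+2)l-2+n'$. Either $l+n'\le n$, or $l=1$ and $n'\le n$. In both cases $U'\le U(n,m)$, so it suffices to prove (i) with $U'$.

\subsection{The modules $\Lambda_i$}

Take successive derivatives of $h_1$ as long as their $\chi$-gradients are independent, then continue with $h_2$, and so on. By (\ref{EqMinimal}) we obtain $l$ functions
\[
\theta_{i,k}=D^kh_i,\qquad 0\le k<\nu_i,\qquad \nu_1+\dots+\nu_p=l,
\]
with $\partial\theta/\partial\chi$ invertible. Let $a$ be the column of the functions $a_i=D^{\nu_i}h_i$. Let $z=(z_c)$ list the $\theta_{i,k}$ and all the $u_i^{(k)}$. We use $(t,z,\pi,w,\dot w,\ldots)$ as coordinates, and write $\partial_c=\partial/\partial z_c$ and $\partial^\alpha$ for the corresponding commuting derivations of $K$. The symbol $\partial/\partial u_i^{(k)}$ keeps its original meaning, with $\chi$ fixed.

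Put $W_k=\spn\{\nabla\pi,\nabla w,\ldots,\nabla w^{(k-1)}\}$ and $W=\bigcup_kW_k$. This is a $\DD$-module of rank $m$. For $\omega\in W$ and $k\ge0$,
\begin{equation}\label{EqShift}
D\omega\in W_{k+1}\iff\omega\in W_k.
\end{equation}
Let $\dW\phi=\nabla\phi-(\partial\phi/\partial\theta)\nabla\theta\in W$ be the differential at fixed $(t,z)$. Define
\[
\rho=\dW a,\qquad R_k=\Omega_k\cap W_l.
\]
The entries of $\rho$ lie in $R_l$.

The space $\T=\spn\{\partial_c\}$ acts on $W$ by differentiating coefficients. For $k\in\mathbb Z$, let $\T_k\subseteq\T$ be spanned by the $\partial/\partial u_i^{(e)}$ with $e\ge\max\{0,-k\}$ and the $\ad_D^ef^i$ with $0\le e<k$. By (\ref{EqBracketsU}) and (\ref{EqMinimal}), we have $\T_{k+1}=\T_k+[D,\T_k]$ and $\T_l=\T$. On $W$, the action of these generators is their Lie derivative. Therefore
\begin{equation}\label{EqCost}
\T_eR_k\subseteq R_{k+e}\qquad(e\ge0).
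\end{equation}

Let $\Lambda_i\subseteq W$ be the module generated by the entries of the $\partial^\alpha\rho=\dW\partial^\alpha a$ with $|\alpha|\le i$. We set
\[
\Lambda_{-1}=0,\qquad \Lambda=\bigcup_i\Lambda_i,\qquad Q_i=\Lambda_i/\Lambda_{i-1},\qquad v_i=\rank Q_i.
\]
Since $[D,\T]\subseteq\T$, we have $\T\Lambda_i\subseteq\Lambda_{i+1}$. Moreover,
\begin{equation}\label{EqSplit}
\Omega=\spn\{\nabla\theta\}\oplus\Lambda.
\end{equation}
To see this, note that the right side is contained in $\Omega$ by (\ref{EqCost}). It contains the $\nabla h_i$ and is invariant under $D$. It is invariant under $\partial/\partial u_i^{(k)}$ for $k\ge l$, because these fields lie in $\T$ and annihilate $\theta$. By (\ref{EqBracketsU}) it is invariant under the $f^i$. Hence it contains the gradient of every Lie derivative.

\subsection{The module $Z$}

Let $Z$ be the span of the linear forms $\hat z_c$ on $\T$ that are dual to the $\partial_c$. It is a $\DD$-module under
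$(D\sigma)(V)=D(\sigma(V))-\sigma([D,V])$.
Let $Z_k\subseteq Z$ be the annihilator of $\T_k$. These spaces decrease, their union is $Z$, and $Z_l=0$. The equality $\T_{k+1}=\T_k+[D,\T_k]$ shows that $D$ induces injections
\begin{equation}\label{EqInjective}
Z_k/Z_{k+1}\longrightarrow Z_{k-1}/Z_k.
\end{equation}
By considering leading terms in this filtration, we see that \emph{$Z\otimes Q$ is torsion-free for every $\DD$-module $Q$.}

The map
\[
\delta:Q_i\longrightarrow Z\otimes Q_{i+1},\qquad \delta\omega=\sum_c\hat z_c\otimes\partial_c\omega,
\]
is $\DD$-linear. Its image is not contained in $Z\otimes Q'$ for any proper submodule $Q'$ of $Q_{i+1}$. It annihilates the torsion of $Q_i$. Since $\sum_iv_i\le m$, we obtain
\begin{equation}\label{EqStop}
v_i=0\ \Longrightarrow\ \Lambda=\Lambda_i,\qquad\text{and so}\qquad\Lambda=\Lambda_m.
\end{equation}

\subsection{Fast and slow degrees}

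We define integers $\kappa_i$ and spaces $E_i=\Lambda_i\cap R_{\kappa_i}$ recursively, starting from $\kappa_{-1}=0$ and $\kappa_0=l$.

\begin{definition}
A degree $i\ge1$ with $v_i=1$ is \emph{fast} if $\T_rE_{i-1}$ contains an element whose class in $Q_i$ is not torsion, and \emph{slow} otherwise. We set $\kappa_i=\kappa_{i-1}+r$ if $i$ is fast, and $\kappa_i=\kappa_{i-1}+l$ for every other $i\ge1$.
\end{definition}

We claim that, for all $i\ge0$,
\begin{equation}\label{EqKappa}
\Lambda_i/\DD E_i\text{ is torsion},\qquad \Lambda_i\subseteq\DD R_{\kappa_{i-1}+l}.
\end{equation}
This is clear for $i=0$. Assume it for $i-1$, and let $Q'\subseteq Q_i$ be generated by $\T E_{i-1}$. The map $Q_{i-1}\to Z\otimes(Q_i/Q')$ induced by $\delta$ vanishes on $E_{i-1}$. It thus factors through a torsion module, and is zero. Hence $Q'=Q_i$. With (\ref{EqCost}), this proves the second assertion, and also the first if $i$ is not fast. If $i$ is fast, the first assertion follows from the definition and (\ref{EqCost}).

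\subsection{The spaces $\Gamma_{i,j}$}

Let $S=\bigoplus_iS_i$ be the ring of polynomials in the $\hat z_c$ over $K$, graded by degree. Thus $S_1=Z$, and $D$ extends to a derivation of $S$. The ring $S[D]$ of differential operators over $S$ has no zero divisors. Put
\[
\rho^{[i]}=\sum_{|\alpha|=i}\frac{\hat z^\alpha}{\alpha!}\otimes\partial^\alpha\rho,\qquad
B_i=\big\{\tau(\rho^{[i]}):\ \tau\in\Hom_\DD(Q_i,\DD)\big\}\subseteq S_i[D]^p,
\]
where $\tau$ acts on the second factor. Then $B_i$ is a right $\DD$-module of rank $v_i$.

For $j\ge0$, let $\V_j$ be the space of $K$-linear forms on $W$ that vanish on $W_0+\Lambda_j$. To $\xi\in\V_j$ we attach the $K$-linear map $\tau_\xi:W\to\DD$ given by
\begin{equation}\label{EqTauDef}
\tau_\xi(\nabla\pi)=0,\qquad \tau_\xi(\nabla w^{(k)})=\sum_{e<k}D^{k-1-e}\circ\xi(\nabla w^{(e)}).
\end{equation}
It vanishes on $W_1$, and $\tau_{c\xi}(\omega)=\tau_\xi(\omega)\circ c$ for $c\in K$. It also satisfies
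\begin{equation}\label{EqTau}
\tau_\xi(D\omega)=D\circ\tau_\xi(\omega)+\xi(\omega),
\end{equation}
as one checks on the basis and extends by the Leibniz rule. In particular $\tau_\xi$ is $\DD$-linear on $\Lambda_j$. For $0\le i\le j$ define the right $K$-space
\[
\Gamma_{i,j}=\big\{\tau_\xi(\rho^{[i]}):\ \xi\in\V_j,\ \tau_\xi(\Lambda_{i-1})=0\big\}\subseteq B_i.
\]
It decreases as $j$ grows. Its elements have order at most $l-2$, because the entries of $\partial^\alpha\rho$ lie in $W_l$. By (F2),
\begin{equation}\label{EqGammaTrivial}
\dim\Gamma_{i,j}\le(l-1)v_i.
\end{equation}

\section{Proof}

At a slow degree, the bound (\ref{EqGammaTrivial}) can be roughly halved unless the low degrees have large rank. This is the content of the next proposition, which is proved in Section \ref{SecTechnical}.

\begin{pr}\label{PropKey}
Let $i$ be a slow degree and let $j\ge i$. Suppose that $\dim Q_{i+1}\ge l$ (possibly infinite) and $\dim\Gamma_{i,j}>s$. Then $v_d\ge4$ for $1\le d\le\min\{i,j-i+1\}$.
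\end{pr}

\begin{proof}[Proof of Theorem \ref{ThMain}(i)]
Let $C_k=\Omega_k\cap W_{l-1}$, with $C_k=0$ for $k<0$. By (\ref{EqSplit}) the union of these spaces is $C=\Lambda\cap W_{l-1}$. Let $N_0\ge0$ be the least integer with $C_{N_0}=C$. The first three steps show that $N_0\le U'$; for this we may assume $C\ne0$.

\medskip\noindent\emph{Step 1: the last stationary order.}
We first show that
\begin{equation}\label{EqStall}
C_{k-1}=C_k\ \Longrightarrow\ W_l\cap\DD R_k=R_k.
\end{equation}
An element of $\DD R_k$ has the form $\omega=\sum_{e\le d}D^e\omega_e=\omega_0+D\omega'$ with $\omega_e\in R_k$. If $\omega\in W_l$, then $\omega'\in W_{l-1}$ by (\ref{EqShift}). By induction on $d$, we have $\omega'\in C_k=C_{k-1}$. Hence $\omega\in\Omega_k$, which proves (\ref{EqStall}).

Now let $k$ be the largest integer below $N_0$ with $C_{k-1}=C_k$. From $k$ to $N_0$ the dimension grows at every step, so $N_0\le k+\dim(C/C_k)$. By (\ref{EqStall}), $\DD R_k$ does not contain $\Lambda$. Let $j\ge-1$ be the largest integer with $\Lambda_j\subseteq\DD R_k$. Then $C\cap\Lambda_j\subseteq C_k$ by (\ref{EqStall}), and $k<\kappa_j+l$ by (\ref{EqKappa}). Therefore
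\begin{equation}\label{EqN0}
N_0\le\kappa_j+l-1+\dim\frac{C}{C\cap\Lambda_j}.
\end{equation}
As $\Lambda_j\ne\Lambda$, (\ref{EqStop}) gives $v_0,\ldots,v_j\ge1$ and $j\le m-1$.

If $j=-1$, then $N_0\le l-1+n'+(l-1)m\le U'$. If $\dim Q_{j+1}<l$, then $\Lambda=\Lambda_{j+1}$ by (\ref{EqStop}), and $N_0\le(m+2)l-2\le U'$. We may thus assume $j\ge0$ and $\dim Q_{j+1}\ge l$. Then $\dim Q_{i+1}\ge l$ for every $i\le j$.

\medskip\noindent\emph{Step 2: the missing dimensions.}
The last term of (\ref{EqN0}) is at most $n'$ plus the dimension of the restriction of $\V_j$ to $W_{l-1}$. The image of the map $\xi\mapsto\tau_\xi|_{\Lambda_j}$ has dimension $\sum_{i\le j}\dim\Gamma_{i,j}$.

Let $\xi$ be in the kernel of this map and vanish on $W_e$, where $0\le e\le l-2$. Apply (\ref{EqTauDef}) to elements of $\Lambda_j$ of order larger than $e$, and take the leading coefficient. We find that $\xi(\nabla w^{(e)})\in K^m$ is orthogonal to all the leading coefficient vectors of $\Lambda_j$. By (F2), each $e$ contributes at most $m-\rank\Lambda_j$ dimensions to the restriction of the kernel to $W_{l-1}$. Hence
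\begin{equation}\label{EqMissing}
\dim\frac{C}{C\cap\Lambda_j}\le n'+\sum_{i=0}^j\dim\Gamma_{i,j}+(l-1)\Big(m-\sum_{i=0}^jv_i\Big).
\end{equation}

\medskip\noindent\emph{Step 3: the count.}
Let $J$ be the number of degrees $i\in\{1,\ldots,j\}$ with $v_i=1$. Let $J'$ be the number of those that are slow and satisfy $\dim\Gamma_{i,j}>s$. Each fast degree lowers $\kappa_j$ from $l(j+1)$ by $l-r\ge r$. Each slow degree not counted by $J'$ improves (\ref{EqGammaTrivial}) by at least $l-1-s=r$. So (\ref{EqN0}) and (\ref{EqMissing}) give
\begin{equation}\label{EqCount}
N_0\le l(j+2)-1+n'+(l-1)m-r(J-J').
\end{equation}
If $J'>0$, apply Proposition \ref{PropKey} to the $\lceil J'/2\rceil$-th of the degrees counted by $J'$. It gives $v_d\ge4$ for $1\le d\le\lceil J'/2\rceil$. In all cases,
\[
m\ge v_0+\dots+v_j\ge1+2j-J+J'.
\]
We substitute $J-J'\ge2j+1-m$ in (\ref{EqCount}). The resulting bound is nondecreasing in $j$, since $2r\le l$. At $j=m-1$ it equals
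\[
3l-2+n'+(m-1)(2l-1-r)=U'.
\]

\medskip\noindent\emph{Step 4: conclusion.}
By (\ref{EqStop}) and (\ref{EqKappa}), $\Lambda=\DD R_{(m+1)l}$, and $(m+1)l\le U'+1$. We show by induction that $\Lambda\cap W_{l-1+i}\subseteq\Omega_{U'+i}$. The case $i=0$ is $N_0\le U'$. For $i\ge1$, write an element of the left side as $\omega_0+D\omega'$, with $\omega_0\in R_{U'+1}$ and $\omega'\in\Lambda$. By (\ref{EqShift}), $\omega'\in W_{l-2+i}$, and the induction hypothesis applies.

Finally, the $\nabla\theta$ belong to $\Omega_{l-1}\cap M_{l-1}$. By (\ref{EqSplit}), an element of $\Omega\cap M_i$ is a combination of them plus an element of $\Lambda\cap W_{l-1+i}$. It therefore lies in $\Omega_{U'+i}$.
\end{proof}

\section{Intermediate technical results}\label{SecTechnical}

The proof of Proposition \ref{PropKey} has three parts:
\begin{itemize}
\item At a slow degree, $B_i$ is generated by a power of one linear form (Lemma \ref{LemPower}).
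\item The elements of $\Gamma_{i,j}$ can be read as vector fields, which can be differentiated and bracketed (Lemmas \ref{LemFields} and \ref{LemBracket}).
\item If $\dim\Gamma_{i,j}>s$, a computation shows that these brackets generate a module of large rank.
\end{itemize}

\subsection{The structure of a slow degree}

The first lemma is a differential analogue of the one-dimensional case of Macaulay's theorem on the growth of Hilbert functions \cite{Mac}.

\begin{lm}\label{LemPower}
Let $i$ be slow, with $\dim Q_{i+1}\ge l$ and $\Gamma_{i,i}\ne0$. Then $B_i=b\circ\sigma^i\circ\DD$ for some nonzero $b\in\DD^p$ and $\sigma\in Z_r$.
\end{lm}

\begin{proof}
Let $\epsilon$ generate $Q_i$ modulo torsion. Modulo torsion, $\rho^{[i]}=b_i\epsilon$ with $b_i\in S_i[D]^p$, and $B_i=b_i\circ\DD$. Since $\Gamma_{i,i}\ne0$, the order of $b_i$ is at most $l-2$. Put $Q=Q_{i+1}$ and $\omega=\delta\epsilon\in Z\otimes Q$. As $\delta Q_i=\DD\omega$, the element $\omega$ does not lie in $Z\otimes Q'$ for any proper submodule $Q'$. In particular $\omega\ne0$.

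We saw in the proof of (\ref{EqKappa}) that $\T E_{i-1}$ generates $Q_i$. Since $i$ is slow, some $\epsilon'\in E_{i-1}$ satisfies, modulo torsion,
\[
\delta\epsilon'=\sum_{k=0}^{k_1}\sigma_k\otimes D^k\epsilon,\qquad \sigma_k\in Z_r,\qquad \sigma:=\sigma_{k_1}\ne0.
\]
Apply $1\otimes\delta$. The $\partial_c$ commute, so $\sum_k\sigma_k\otimes D^k\omega\in Z\otimes Z\otimes Q$ is symmetric in its first two factors. By (\ref{EqInjective}) there is $V\in\T$ with $(D^k\omega)(V)=0$ for $k<k_1$ and $q:=(D^{k_1}\omega)(V)\ne0$. Contracting either factor with $V$ gives
\begin{equation}\label{EqP}
P\omega=\sigma\otimes q,\qquad P=\sum_k\sigma_k(V)D^k\ne0.
\end{equation}
Since $Z\otimes(Q/\DD q)$ is torsion-free, $\omega\in Z\otimes\DD q$. Hence $Q=\DD q$, and $q,Dq,\ldots,D^{l-1}q$ are independent.

Let $Q^k=\spn\{q,\ldots,D^kq\}$ and $F_e=\sum_{k\ge0}Z_{e+k}\otimes Q^k$. Then
\[
F_e/F_{e+1}=\bigoplus_k\,(Z_{e+k}/Z_{e+k+1})\otimes(Q^k/Q^{k-1}).
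\]
The map $F_e/F_{e+1}\to F_{e-1}/F_e$ induced by $D$ is triangular with respect to $k$, and its diagonal is injective by (\ref{EqInjective}). So it is injective. Let $o$ be the order of $P$. Since $\sigma\otimes q\in F_0$, (\ref{EqP}) implies $\omega\in F_o$. As $Z_l=0$, we can write
\[
\omega=\sum_{k\le k_0}\omega_k\otimes D^kq,\qquad \omega_{k_0}\ne0,\qquad k_0+o\le l-1.
\]
Then $P\omega$ has a nonzero coefficient at $D^{k_0+o}q$, and (\ref{EqP}) forces $k_0=o=0$. After rescaling $q$, we have $\delta\epsilon=\sigma\otimes q$.

Write an entry of $b_i$ as $\sum_{k\le l-2}D^k\circ c_k$, with $c_k\in S_i$. The corresponding entry of $(1\otimes\delta)\rho^{[i]}$ is $\sum_kD^k(c_k\otimes\sigma\otimes q)$. Let $\hat{\mathrm d}$ be the exterior derivative in the variables $\hat z$, which commutes with $D$. We have $(1\otimes\delta)\rho^{[i]}=\hat{\mathrm d}\rho^{[i+1]}$, which is closed. Hence
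\[
\sum_{k\le l-2}D^k\big((\hat{\mathrm d}c_k\wedge\hat{\mathrm d}\sigma)\otimes q\big)=0.
\]
The $D^kq$ that occur are independent, so descending induction gives $\hat{\mathrm d}c_k\wedge\hat{\mathrm d}\sigma=0$ for all $k$. Thus $c_k\in K\sigma^i$, and $b_i=b\circ\sigma^i$.
\end{proof}

\subsection{The vector fields $\zeta_\xi$}

For $j\ge0$, the space $\Pi_j=\spn\{\nabla\theta\}\oplus\Lambda_j$ is a $\DD$-module. It is spanned by the $\nabla\theta$ and the $\nabla D^k\partial^\alpha a$ with $|\alpha|\le j$. We identify $\xi\in\V_j$ with the derivation $\phi\mapsto\xi(\dW\phi)$ of $K$. Then $\V_j$ consists of the vector fields that annihilate $t$, $z$, $\pi$ and these functions $D^k\partial^\alpha a$. In particular $\V_j$ is closed under Lie brackets.

Let $\hat S=\prod_iS_i$, with maximal ideal $\mathfrak m$. For $\phi$ in $K$ or in $W$, let $\hat\phi=\sum_\alpha\hat z^\alpha\partial^\alpha\phi/\alpha!$ be its Taylor series. Let $\hat D$ act as $D$ on coefficients, and by $\hat D\hat z_c=\widehat{Dz_c}-Dz_c$ on the variables. The time derivatives of $\pi$ and of the $w^{(k)}$ do not depend on $z$, so the chain rule gives $\hat D\hat\phi=\widehat{D\phi}$. The derivation $\hat D$ preserves $\mathfrak m$, and its degree-preserving part is the derivation $D$ of $S$. We regard $\DD$ as a subring of $\hat S[\hat D]$.

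Derivations of $K$ act on $\hat S$ through the coefficients. Since $\partial\chi/\partial\theta$ is invertible, for each $\xi\in\V_j$ there is a unique formal vector field
\[
\zeta_\xi=\sum_{i,k}\zeta_\xi^{i,k}\frac{\partial}{\partial\hat\theta_{i,k}},\quad \zeta_\xi^{i,k}\in\hat S,\qquad\text{such that}\qquad(\xi+\zeta_\xi)\hat\chi=0.
\]
The derivation $\partial_c-\partial/\partial\hat z_c$ also annihilates $\hat\chi$. Taking commutators and using uniqueness, we obtain
\begin{align}
\zeta_{[\xi,\xi']}&=\xi(\zeta_{\xi'})-\xi'(\zeta_\xi)+[\zeta_\xi,\zeta_{\xi'}],\label{EqMC}\\
\zeta_{[\partial_c,\xi]}&=\partial_c(\zeta_\xi)-\partial\zeta_\xi/\partial\hat z_c.\label{EqDown}
\end{align}
For $j\ge1$ we have $[\partial_c,\xi]\in\V_{j-1}$, because $[\partial_c,\xi](\omega)=\partial_c(\xi(\omega))-\xi(\partial_c\omega)$ for $\omega\in W$.

Let $\mathbf e_1,\ldots,\mathbf e_p$ be the unit columns, and put
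\[
\Phi_{i,k}=\mathbf e_iD^{\nu_i-1-k}-\sum_{k<k'<\nu_i}\frac{\partial a}{\partial\theta_{i,k'}}D^{k'-1-k}\in\DD^p.
\]
Let $\mathfrak X$ be the space of vector fields $\zeta=\sum\zeta^{i,k}\partial/\partial\hat\theta_{i,k}$ with $\zeta^{i,k}\in S$, and define
\[
\Phi(\zeta)=\sum_{i,k}\Phi_{i,k}\circ\zeta^{i,k}\in S[D]^p.
\]
For formal vector fields we define $\hat\Phi(\zeta)$ in the same way, with $\hat D$ in place of $D$ and with the Taylor series of $\partial a/\partial\theta$ as coefficients.

\begin{lm}\label{LemFields}
(a) There is an additive map $\Psi:S[D]^p\to\mathfrak X$ such that, for $\zeta\in\mathfrak X$, $b\in S[D]^p$ and $c\in S$,
\[
\Psi(\Phi(\zeta))=\zeta,\qquad\Psi(b\circ c)=c\,\Psi(b),\qquad\Psi(b\circ D)=-[D,\Psi(b)].
\]
(b) We have $\tau_\xi(\hat\rho)=\hat\Phi(\zeta_\xi)$. Consequently $\Gamma_{i,j}$ is the image under $\Phi$ of the degree $i$ parts of those $\zeta_\xi$, $\xi\in\V_j$, that have no terms of lower degree.
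\end{lm}

\begin{proof}
(a) The rules $\zeta\cdot c=c\zeta$ and $\zeta\cdot D=-[D,\zeta]$ make $\mathfrak X$ a right $S[D]$-module. Let $\Psi$ be the homomorphism that sends $\mathbf e_i$ to $\partial/\partial\hat\theta_{i,\nu_i-1}$, or to $0$ if $\nu_i=0$. For $1\le k<\nu_i$,
\[
\Phi_{i,k}\circ D=\Phi_{i,k-1}+\frac{\partial a}{\partial\theta_{i,k}},\qquad
\frac{\partial}{\partial\hat\theta_{i,k}}\cdot D=\frac{\partial}{\partial\hat\theta_{i,k-1}}+\Psi\Big(\frac{\partial a}{\partial\theta_{i,k}}\Big).
\]
Since $\Phi_{i,\nu_i-1}=\mathbf e_i$, descending induction gives $\Psi(\Phi_{i,k})=\partial/\partial\hat\theta_{i,k}$.

(b) Let $\eta_{i,k}\in W$ be obtained from $\nabla D^kh_i$ by deleting the terms in $\nabla\chi$, and let $\eta$ be the column of those with $k<\nu_i$. Then
\[
\eta_{i,0}\in W_0,\qquad \eta_{i,k+1}-D\eta_{i,k}\in W_1,\qquad
\rho_i=\eta_{i,\nu_i}-\frac{\partial a_i}{\partial\theta}\eta,\qquad
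\dW\chi=-\frac{\partial\chi}{\partial\theta}\eta.
\]
The last identity gives $\zeta_\xi^{i,k}=\xi(\hat\eta_{i,k})$. Rule (\ref{EqTau}) extends to Taylor series by the Leibniz rule. So the first two relations give
\[
\tau_\xi(\hat\eta_{i,k})=\sum_{e<k}\hat D^{k-1-e}\circ\zeta_\xi^{i,e}\qquad(k\le\nu_i).
\]
Substitution in the third yields $\tau_\xi(\hat\rho)=\hat\Phi(\zeta_\xi)$. On terms of lowest degree, $\hat\Phi$ acts as $\Phi$, which is injective by (a). This gives the description of $\Gamma_{i,j}$.
\end{proof}

We let a $K$-linear derivation $X$ of $S$ act on $S[D]$ by $X(\sum_kD^k\circ c_k)=\sum_kD^k\circ X(c_k)$. This action commutes with left multiplication by $\DD$. In particular,
\begin{equation}\label{EqPhiBracket}
\Phi([\zeta,\zeta'])=\zeta(\Phi(\zeta'))-\zeta'(\Phi(\zeta)).
\end{equation}

\begin{lm}\label{LemBracket}
(a) For $1\le i\le j$, each $\partial/\partial\hat z_c$ maps $\Gamma_{i,j}$ into $\Gamma_{i-1,j-1}$.

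(b) Let $d\ge1$. If $\Phi(\zeta)\in\Gamma_{1,d}$ and $\Phi(\zeta')\in\Gamma_{d,d}$, then $\Phi([\zeta,\zeta'])\in B_d$.
\end{lm}

\begin{proof}
Part (a) follows from Lemma \ref{LemFields}(b), by taking the terms of degree $i-1$ in (\ref{EqDown}).

For (b), let $\mathfrak v$ be the space of formal vector fields $X$ in the $\hat\theta$ directions, with coefficients in $\mathfrak m/\mathfrak m^{d+1}$, such that
\[
\hat\Phi(X)\equiv\tau(\hat\rho)\pmod{\mathfrak m^{d+1}}\qquad\text{for some }\tau\in\Hom_\DD(\Lambda_d/\Lambda_0,\DD).
\]
Let $K_d=\{\phi\in K:\nabla\phi\in\Pi_d\}$. This subfield is invariant under $D$ and is annihilated by $\V_d$. We claim that $\mathfrak v$ is defined by linear equations with coefficients in $K_d$.

The module $\Lambda_d/\Lambda_0=\Pi_d/\Pi_0$ is generated by the classes of $\partial^\alpha\rho\equiv\nabla\partial^\alpha a$, for $1\le|\alpha|\le d$. Its relations come from the linear relations among the gradients that span $\Pi_d$. If $\nabla\phi=\sum c_k\nabla\phi_k$ is such a relation, with the $\nabla\phi_k$ independent, then $\sum\nabla c_k\wedge\nabla\phi_k=0$. By Cartan's lemma, $c_k\in K_d$. So prescribed values $\tau(\partial^\alpha\rho)$ define a homomorphism exactly when they satisfy certain equations
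\[
\sum_\alpha P_\alpha\circ\tau(\partial^\alpha\rho)=0,
\]
where the $P_\alpha$ are rows over $K_d[D]$.

Next, for $|\alpha|\ge1$, the operator $\hat\Phi(\hat z^\alpha\partial/\partial\hat\theta_{i,k})$ has its coefficients in $K_d$, modulo $\mathfrak m^{d+1}$. Indeed, it involves the Taylor series of $a$ up to degree $d$, and that of $\partial a/\partial\theta$ only up to degree $d-1$. Hence the conditions on the coefficients $X_\gamma\in K$ of $X$ have the form $\sum_\gamma P'_\gamma\circ X_\gamma=0$ with $P'_\gamma\in K_d[D]$. Writing each $P'_\gamma$ with its coefficients on the right proves the claim.

It follows that $\V_d$ preserves $\mathfrak v$. Choose $\xi,\xi'\in\V_d$ such that $\zeta_\xi$ and $\zeta_{\xi'}$ start with $\zeta$ and $\zeta'$. By (\ref{EqMC}), $\zeta_{[\xi,\xi']}$ has no constant term. By Lemma \ref{LemFields}(b), the fields $\zeta_\xi$, $\zeta_{\xi'}$ and $\zeta_{[\xi,\xi']}$ all lie in $\mathfrak v$. So (\ref{EqMC}) gives $[\zeta_\xi,\zeta_{\xi'}]\in\mathfrak v$. Modulo $\mathfrak m^{d+1}$ this bracket is $[\zeta,\zeta']$, which is homogeneous of degree $d$. The corresponding $\tau$ vanishes on $\Lambda_{d-1}$, and $\Phi([\zeta,\zeta'])=\tau(\rho^{[d]})\in B_d$.
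\end{proof}

\subsection{The bracket computation}

\begin{proof}[Proof of Proposition \ref{PropKey}]
By Lemma \ref{LemPower}, $\Gamma_{i,j}=b\circ\sigma^i\circ\mathcal U$. Here $\mathcal U\subseteq\DD$ is a right $K$-space of dimension at least $s+1$, whose elements have order at most $l-2$. Thus $s<l-1$, and so $s=\lfloor l/2\rfloor+3$.

The linear forms $\sigma,D\sigma,D^2\sigma,\ldots$ are independent. They generate a polynomial ring $K\{\sigma\}\subseteq S$, on which $\partial/\partial\sigma$ commutes with $D$. On any finitely many of these variables, $\partial/\partial\sigma$ agrees with a $K$-linear combination of the $\partial/\partial\hat z_c$. So Lemma \ref{LemBracket}(a) gives
\begin{equation}\label{EqAllDegrees}
b\circ\sigma^d\circ\mathcal U\subseteq\Gamma_{d,j-i+d}\qquad(0\le d\le i).
\end{equation}

\medskip\noindent\emph{A nonzero pairing.}
Put $\beta=\Psi(b)$ and $\beta_k=\Psi(b\circ D^k)=(-\ad_D)^k\beta$. These fields have degree zero, so they lie in a space of dimension $l$, whose dual is $Z_0$. By (\ref{EqAllDegrees}) with $d=0$ and Lemma \ref{LemFields}, $\Psi$ is injective on $b\circ\mathcal U$. Hence the $\beta_k$ span at least $s+1$ dimensions. Since $\sigma\in Z_r$, the $r+1$ independent forms $\sigma,\ldots,D^r\sigma$ lie in $Z_0$. As $(s+1)+(r+1)>l$, some $\beta_k(D^e\sigma)$ is nonzero. We also have
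\[
\beta_k(D^{e+1}\sigma)=\beta_{k+1}(D^e\sigma)+D\big(\beta_k(D^e\sigma)\big).
\]
So there is a least $\mu$ with $\beta_\mu(\sigma)\ne0$, and
\begin{equation}\label{EqMu}
\beta_k(D^e\sigma)=0\qquad\text{for }k+e<\mu.
\end{equation}
Moreover $\mu\le l-1$, because $\beta_0,\ldots,\beta_{l-1}$ span all the $\beta_k$.

\medskip\noindent\emph{The leading term of a bracket.}
Fix $d$ with $1\le d\le\min\{i,j-i+1\}$. Take monic $\lambda,\lambda'\in\mathcal U$ whose orders $k,k'$ have an odd sum $k+k'\ge l$. Put
\[
e=k+k'-\mu\ge1,\qquad\zeta=\Psi(b\circ\sigma\circ\lambda),\qquad\zeta'=\Psi(b\circ\sigma^d\circ\lambda').
\]
By (\ref{EqAllDegrees}), Lemma \ref{LemBracket}(b) and (\ref{EqPhiBracket}),
\[
b\circ\Theta\in B_d,\qquad\text{where}\qquad\Theta=\zeta(\sigma^d\circ\lambda')-\zeta'(\sigma\circ\lambda).
\]
Filter $K\{\sigma\}[D]$ by giving weight $c$ to the variable $D^c\sigma$, weight $1$ to the operator $D$, and weight $0$ to $K$. For $\phi\in S$ and any $N\ge0$,
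\begin{equation}\label{EqLeibniz}
(-\ad_D)^N(\phi\beta)=\sum_c(-1)^c\binom Nc(D^c\phi)\,\beta_{N-c}.
\end{equation}
By (\ref{EqMu}) and (\ref{EqLeibniz}), the fields $\zeta$ and $\zeta'$ preserve $K\{\sigma\}$ and raise weights by at most $k-\mu$ and $k'-\mu$. So $\Theta$ has weight at most $e$. To compute its part of weight $e$, we may replace $\lambda$ and $\lambda'$ by $D^k$ and $D^{k'}$.

For a $K$-linear derivation $X$ of $S$, the operator $X(\phi\circ D^N)$ sends the function $1$ to
\[
\sum_c(-1)^c\binom NcD^{N-c}XD^c\phi=(\ad_D^NX)\phi.
\]
Now $\zeta=(-\ad_D)^k(\sigma\beta)$ and $\zeta'=(-\ad_D)^{k'}(\sigma^d\beta)$. Using (\ref{EqMu}), (\ref{EqLeibniz}) and the fact that $k+k'$ is odd, we find
\[
\Theta(1)=(-1)^{k'+e}\binom{k+k'}{e}\beta_\mu(\sigma)\Big(d\,\sigma^{d-1}D^e\sigma+D^e(\sigma^d)\Big)+\text{terms of lower weight}.
\]
The monomial $\sigma^{d-1}D^e\sigma$ has coefficient $2d\ne0$ in the parenthesis. The monomials of $K\{\sigma\}$ form a basis of $K\{\sigma\}[D]$ as a right $\DD$-module. We have shown that the largest weight of a monomial occurring in $\Theta$ is exactly $e$.

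\medskip\noindent\emph{Three independent brackets.}
The nonzero elements of $\mathcal U$ have at least $s+1$ different orders, all in $\{0,\ldots,l-2\}$. Let $n_1$ of these orders be odd and $n_2$ be even. Both numbers are at most $\lfloor l/2\rfloor$, so both are at least $4$. The largest odd order is at least $2n_1-1$, and the three largest even orders are at least $2n_2-6$. This gives three different odd sums, each at least
\[
2(s+1)-7=2\lfloor l/2\rfloor+1\ge l.
\]
We obtain three operators $\Theta$ with different values of $e\ge1$. Add to them $\sigma^d\circ\lambda$, whose only monomial has weight $0$. The four operators are triangular in the basis of monomials, so they are independent over $\DD$ on the right. Their left products with $b$ remain independent and lie in $B_d$. Hence $v_d\ge4$.
\end{proof}

\chapter{Application: Systems of Nearly Maximal Order}\label{ChApplication}

This chapter proves Theorem \ref{ThMain}(ii). Its notation is independent of Chapter \ref{ChSolution}.

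\section{The system}

Let $s=\lfloor(n-1)/2\rfloor$, $\partial_i=\partial/\partial x_i$ and $g^0=\sum_{i<n}x_{i+1}\partial_i$. For a function $\psi$ of $x_1$ and of the $w^{(e)}$, and for $0\le k\le s$, put
\[
\langle\psi\rangle_k=(-\ad_{g^0})^k(\psi\,\partial_n)=\sum_{e=0}^k(-1)^e\binom ke\big((g^0)^e\psi\big)\,\partial_{n-k+e}.
\]
The only states in its coefficients are $x_1,\ldots,x_{k+1}$, and its only directions are $\partial_{n-k},\ldots,\partial_n$. The system has the drift $g^0$ and
\[
h=x_1,\qquad f=\partial_n,\qquad g^1=\partial_1+\langle x_1\rangle_0,\qquad
g^j=\langle x_1^{j-1}\rangle_s+\langle x_1^j\rangle_0\quad(2\le j\le m).
\]
For instance, when $n=3$ and $m=2$ it reads
\[
\dot x_1=x_2+w_1,\qquad\dot x_2=x_3+w_2x_1,\qquad\dot x_3=u+w_1x_1+w_2(x_1^2-x_2),
\]
and its output satisfies $y^{(3)}=u+(\ddot w_1+w_1w_2)+(\dot w_2+w_1)y+w_2y^2$.

To find the output equation in general, set
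\[
P=\sum_{j=2}^mw_jx_1^{j-1},\qquad R=\sum_{j=1}^mw_jx_1^j,\qquad
H=w_1\partial_1+\sum_{j,k}w_j^{(k+1)}\frac{\partial}{\partial w_j^{(k)}}.
\]
Then $G=g^0+H+\langle P\rangle_s+\langle R\rangle_0$. Let $V=\sum_{k<s}\langle H^{s-1-k}P\rangle_k$. Since $n\ge2s+1$, the field $V$ annihilates the coefficients of $\langle P\rangle_s$ and $\langle R\rangle_0$, and these two fields annihilate the coefficients of $V$. Also, $H$ commutes with $g^0$ and $\partial_n$. So the bracket telescopes:
\[
[G,V]=[g^0+H,V]=\langle H^sP\rangle_0-\langle P\rangle_s.
\]
Define $\theta_1=x_1$ and $\theta_i=x_i+Vx_i+w_1^{(i-2)}$ for $2\le i\le n$. These functions can replace $x$ as coordinates. From $GVx_i=VGx_i+[G,V]x_i$ we obtain
\[
f=\frac{\partial}{\partial\theta_n},\qquad G\theta_i=\theta_{i+1}\quad(i<n),\qquad
G\theta_n=a:=w_1^{(n-1)}+H^sP+R=\sum_{j=0}^mI_j\theta_1^j.
\]
The $I_j$ are polynomials in the derivatives of $w_1$ up to order $n-1$ and of $w_2,\ldots,w_m$ up to order $s$. They vanish at the origin, and their linear parts are
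\[
\bar I_0=w_1^{(n-1)},\qquad\bar I_j=w_{j+1}^{(s)}+w_j\quad(0<j<m),\qquad\bar I_m=w_m.
\]

Put $d=n-1+(m-1)s$. The linear forms $\bar I_j^{(e)}$ with $j<m$ and $e\ge0$ are independent. Modulo these forms we have $w_j\equiv\pm w_m^{((m-j)s)}$, and the only remaining relations are $w_m^{(e)}\equiv0$ for $e\ge d$. Hence
\begin{equation}\label{EqQuotient}
\bar I_m,\ldots,\bar I_m^{(d-1)}\ \text{ form a basis of the quotient},\qquad w_1^{(n-2)}\equiv\pm\bar I_m^{(d-1)}.
\end{equation}

\section{Observability of the state and of the unknown inputs}

Let $f_i=(-\ad_G)^if$. These fields annihilate the $w^{(e)}$ and preserve $\Omega$, and $f_i=\partial/\partial\theta_{n-i}$ for $i<n$. So $\Omega$ contains the gradients of $\theta$ and of all the $\partial^ja/\partial\theta_1^j$. It therefore contains those of all the $G^eI_j$.

The $(m+1)d$ functions $G^eI_j$ with $e<d$ involve only
\[
(d+n-1)+(m-1)(d+s)=(m+1)d
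\]
variables, among which are $w_1,\ldots,w_m$. By (\ref{EqQuotient}) their Jacobian is nonsingular at the origin, hence generically. Thus $\Omega$ contains $\nabla w$ and all its derivatives. Since it contains $\nabla\theta$, we have $\Omega=M$.

\section{The order}

Let $A_{j,e}=G^e(\partial^ja/\partial\theta_1^j)$, which vanishes for $j>m$. Let $\mathcal A_k$ be the real algebra generated by $\theta$ and by the $A_{j,e}$ with $j\le m$ and $n(j+1)+e\le k$.

\begin{lm}\label{LemAlgebra}
Every Lie derivative of order at most $k$ belongs to $\mathcal A_k$.
\end{lm}

\begin{proof}
Up to order $n-1$, the Lie derivatives are the $\theta_i$ and $0$. Assume the statement for some $k\ge n-1$. Clearly $G\mathcal A_k\subseteq\mathcal A_{k+1}$, and $f\theta_i$ is constant. For a generator $A_{j,e}$ of $\mathcal A_k$, the identity $fG^e=\sum_i\binom eiG^{e-i}f_i$ gives
\[
fA_{j,e}=\sum_{i=n-1}^e\binom eiG^{e-i}\big((f_ih)\,A_{j+1,0}\big),
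\]
because $f_ih=0$ for $i<n-1$. Expand by the Leibniz rule. The derivatives of the first factor are combinations of Lie derivatives of order at most $e+1\le k$, so they lie in $\mathcal A_k$. Those of the second factor are the $A_{j+1,e'}$ with $e'\le e-n+1$, which lie in $\mathcal A_{k+1}$. Hence $f\mathcal A_k\subseteq\mathcal A_{k+1}$.
\end{proof}

Take $k=L(n,m)-1=n(m+1)+d-2$. The generators $A_{m,e}$ of $\mathcal A_k$ have $e\le d-2$. The field $G$ vanishes at the origin, so it preserves the polynomials without constant or linear terms. The function $Vx_n$ is also such a polynomial. At the origin, therefore,
\[
\nabla A_{j,e}=j!\,\nabla\bar I_j^{(e)},\qquad\nabla x_n=\nabla\theta_n-\nabla w_1^{(n-2)}.
\]
By (\ref{EqQuotient}), the family formed by $\nabla x_n$ and the gradients of all the generators of $\mathcal A_k$ is independent at the origin. It is then independent over $K$. By Lemma \ref{LemAlgebra}, $\nabla x_n\notin\Omega_k$. Since $\nabla x_n\in\OBS$, we conclude that $N(\Sigma)\ge L(n,m)$. This completes the proof of Theorem \ref{ThMain}.

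\chapter{Conclusion}\label{ChConclusion}

For analytic input-affine systems with $n$ states and $m\ge1$ unknown inputs, the order at which the extended rank condition becomes conclusive is
\[
N(n,m)=\tfrac32(m+1)n+O(m).
\]
This takes the place of the classical value $n-1$. The upper bound needs no canonical form, and one more differentiation covers the reconstruction of the unknown inputs. The lower bound is reached with polynomial data, one known input and one output.

The result is exact for $m=1$, where $N(n,1)=3n-2$. For $m\ge2$ we have not determined the exact value. It lies in an explicit interval of length at most $4(m-1)$. Like the classical bound, all our statements concern generic points, and they say nothing about the order needed at singular ones.

\end{document}
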